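\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Connected Bisections of Graphs\\ with Many Vertex Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The connected bisection problem asks to split a graph whose vertices come in $d$
types into two connected subgraphs that each hold exactly half of every type.
Nagamochi, Jord\'an, Nakao and Ibaraki conjectured that $(d+1)$-connectivity
always suffices. This is true for $d\le 2$ and false for $d=3$, and the
connectivity needed for three or more types has remained open. We prove the
conjectured bound, for every $d$, in all graphs with a $K_{d+2}$ minor. It
follows that the exact threshold for three types is six. We also show that
connectivity $(24+o(1))d$ suffices in every graph. Finally, we extend the
Gy\H{o}ri--Lov\'asz theorem to weights $\pm1$, which answers a question of
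Soltan, Yannakakis and Zussman. The proofs carry the intermediate value argument
of binary jumbled pattern matching to higher dimensions.
\end{abstract}

\section{Introduction}

\emph{Connected partitioning} is a basic graph problem that arises in fair
division, districting and the islanding of power grids~\cite{IIN,SYZ}. Its
central result is due to Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz}: a
$k$-connected graph splits into $k$ connected parts of any prescribed positive
sizes, each containing a prescribed vertex. Such a partition can now be found in
polynomial time~\cite{HJKM}. This theorem controls one quantity in each part.
Much less is known about controlling several at once.

Let $T_1,\ldots,T_d$ be disjoint vertex sets of even size in a graph $G=(V,E)$.
We call them \emph{types}; some vertices may have no type. A \emph{bisection} is
a partition $V=V_1\cup V_2$ such that $G[V_1]$ and $G[V_2]$ are connected and
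$|V_1\cap T_j|=|V_2\cap T_j|$ for all $j$. Let $f(d)$ be the least $c$ such that
every $c$-connected graph has a bisection for every choice of $d$ types. An
$st$-numbering shows that $f(1)\le 2$. Nagamochi \emph{et al.}~\cite{NJNI} proved
that $f(2)\le3$, using the convex embeddings of Linial, Lov\'asz and
Wigderson~\cite{LLW}, and conjectured that $f(d)\le d+1$ in general. Ishii, Iwata
and Nagamochi~\cite{IIN} refuted the conjecture for $d=3$, and showed that
4-connectivity does suffice for three types if $G$ has a $K_4$ subgraph. We know
of no published upper bound on $f(d)$ for any $d\ge3$. Soltan, Yannakakis and
Zussman~\cite{SYZ} studied two types from the viewpoint of supply and demand.
They asked for extensions to more types and more parts, and whether the
Gy\H{o}ri--Lov\'asz theorem holds for weights $\pm1$ when $k>3$.

Our starting point is an idea from jumbled pattern matching. Gagie, Hermelin,
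Landau and Weimann~\cite[Lemma~1]{GHLW} observed that one subtree of a tree can
be turned into any other of the same size by moving one leaf at a time. Hence the
number of black nodes takes every intermediate value. To control $d$ counts we
replace this sequence of subgraphs by a $d$-dimensional sphere of connected
partitions, and the intermediate value theorem by the Borsuk--Ulam theorem, as in
necklace splitting~\cite{Alon,AW}. The difficulty is to keep the property that
\emph{only leaves move}, since otherwise a whole subtree changes sides at once
and the counts jump. We achieve this with a flooding rule in which a vertex that
is about to change sides stops supporting other vertices. Families in which only
leaves move also appear in Lov\'asz's arborescence complex~\cite{Lovasz}, and our
use of generic edge weights follows~\cite{LLW}.

\paragraph{\bf Our results.}
All the partitions below are exact, with no additive or relative error.

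\begin{itemize}
\item[$\bullet$] {\bf Graphs with a clique minor:} For every $d$, each
$(d+1)$-connected graph with a $K_{d+2}$ minor has a bisection for any $d$ types.
This contains the existence theorems of~\cite{NJNI} and~\cite{IIN}.

\item[$\bullet$] {\bf Connectivity alone:} We prove that $f(3)=6$, and that every
4-connected counterexample for three types is planar. For general $d$ we prove
that $f(d)\le 24d+O(\sqrt{d\log d})$, so the conjectured bound holds up to a
constant factor.

\item[$\bullet$] {\bf More than two parts:} We prove the Gy\H{o}ri--Lov\'asz
theorem for weights in $\{-1,0,1\}$, for every $k$ and with the optimal
connectivity $k$. We also extend the bisection theorem to any prime power number
of parts.
\end{itemize}

\noindent Sections~\ref{sec:minor}, \ref{sec:conn} and~\ref{sec:parts} treat
these three topics in order. Graphs are finite and simple, $n=|V|$, and a vertex
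set is called connected if it induces a connected subgraph.

\section{Bisections of Graphs with a Clique Minor}\label{sec:minor}

In this section we prove the main theorem. We state it using an invariant of van
der Holst, Laurent and Schrijver~\cite{HLS}. The \emph{positive support} of
$z\in\R^V$ is $\{v:z_v>0\}$. Let $\lambda(G)$ be the largest dimension of a
subspace of $\R^V$ in which every nonzero vector has a nonempty and connected
positive support.

If $H$ is a minor of $G$ then $\lambda(G)\ge\lambda(H)$: give each vertex of a
branch set the value of the corresponding vertex of $H$, and give all other
vertices the value 0. The vectors with coordinate sum zero show that
$\lambda(K_t)\ge t-1$.

\begin{theorem}\label{thm:main}
If $G$ is $(d+1)$-connected and $\lambda(G)\ge d+1$, then $G$ has a bisection for
any $d$ types. In particular, this holds if $G$ is $(d+1)$-connected and has a
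$K_{d+2}$ minor.
\end{theorem}

\noindent Every 3-connected graph has a $K_4$ minor, and by Menger's theorem every
4-connected graph with a $K_4$ subgraph has a $K_5$ minor. This recovers the two
earlier results. We develop the tools for any number $k\ge2$ of parts, since
Section~\ref{sec:parts} needs them in that form.

\subsection{A Simple Flooding Rule}

We identify the parts with \emph{colors} $1,\ldots,k$. Let $Y$ be a compact
semialgebraic set of parameters. For each color $i$ and vertex $v$ we are given a
\emph{source} $s_i(v)\in[0,1]$ and a \emph{gain} $g_i(v)\in[0,1]$. Both are
continuous semialgebraic functions of $y\in Y$, which we usually omit from the
notation. We require that at each $y$ and $v$, at most one color has a positive
source.

A vertex $v$ has one \emph{channel} for its source, with weight $w_v$, and one
channel from each neighbor $u$, with weight $w_{uv}$. The weights lie in
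$(\frac14,\frac13)$ and depend on neither $y$ nor the color. The weights $w_{uv}$
and $w_{vu}$ are unrelated. Consider the equations
\begin{align}
a_i(v)&=g_i(v)\cdot\max\Big\{w_v\,s_i(v),\ \max_{u:\,uv\in E}w_{uv}\,x_i(u)\Big\},
\label{eq:a}\\
x_i(v)&=\max\Big\{0,\ a_i(v)-\max_{j\ne i}a_j(v)\Big\}.\label{eq:x}
\end{align}
Thus $a_i(v)$ is the strength with which color $i$ reaches $v$, and $v$ passes on
only the margin by which its strongest color wins.

\begin{lemma}\label{lem:fixed}
The equations have a unique solution $x\in[0,1]^{V\times\{1,\ldots,k\}}$. It is
continuous in $y$, and semialgebraic in $y$ and the weights.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:a} into \eqref{eq:x} gives a map $\Phi_y$ from the cube to
itself. In the maximum norm, $a$ is $\frac13$-Lipschitz in $x$, so $\Phi_y$ is
$\frac23$-Lipschitz and has a unique fixed point $x^y$. Continuity follows from
$\|x^y-x^{y'}\|\le 3\|\Phi_y(x^y)-\Phi_{y'}(x^y)\|$. The graph of the solution is
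defined by \eqref{eq:a} and \eqref{eq:x}, so it is semialgebraic. \qed
\end{proof}

\noindent The \emph{list} of $v$ is
$L_y(v)=\{i: a_i(v)=\max_j a_j(v)>0\}$. We call $v$ \emph{dark} if its list is
empty, \emph{pure} of color $i$ if its list is $\{i\}$, and \emph{tied}
otherwise. Note that $x_i(v)>0$ exactly when $v$ is pure of color $i$. The next
lemma says that no vertex relies on a tied vertex to reach a source, so tied
vertices play the role of leaves.

\begin{lemma}\label{lem:path}
If $i\in L_y(v)$, then there is a path from $v$ to a vertex with a positive source
of color $i$, all of whose vertices other than $v$ are pure of color $i$.
\end{lemma}

\begin{proof}
If $s_i(v)>0$ the path is $v$ itself. Otherwise
$a_i(v)=g_i(v)w_{uv}x_i(u)>0$ for some neighbor $u$. Then $u$ is pure of color
$i$ and $a_i(u)\ge x_i(u)>a_i(v)$. We continue from $u$. The process ends because
$a_i$ strictly increases. \qed
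\end{proof}

\begin{lemma}\label{lem:ties}
For almost every choice of the weights, at every $y\in Y$ there are at most
$\dim Y$ tied vertices.
\end{lemma}

\begin{proof}
Let $m=\dim Y$. At a tied vertex $v$, two distinct colors $i_v,j_v$ attain the
maximum, through channels $e_v$ and $e'_v$ respectively. A channel carries a
positive value of at most one color, so $e_v\ne e'_v$. Fix a set $D$ of $m+1$
vertices and such data $(i_v,j_v,e_v,e'_v)$ for each $v\in D$. There are finitely
many choices. It therefore suffices to show that the set $B$ of weight vectors for
which these ties all occur at some $y$ has measure zero. The set $B$ is a
projection of a semialgebraic set, so it is measurable.

Fix the weights of all channels into $V\setminus D$. If every vertex of $D$ is
tied then $x$ vanishes on $D$. The restriction of $x$ to $V\setminus D$ then
solves the equations for the graph $G-D$. By Lemma~\ref{lem:fixed} it equals a
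semialgebraic function of $y$ that does not depend on the weights into $D$. The
tie at $v\in D$ therefore reads
\[
w_{e_v}\,\alpha_v(y)=w_{e'_v}\,\beta_v(y)>0,
\]
where $\alpha_v$ and $\beta_v$ are semialgebraic functions that do not depend on
the weights into $D$. So the vector $(w_{e_v}/w_{e'_v})_{v\in D}\in\R^{m+1}$ lies
in the image of a subset of $Y$ under the fixed semialgebraic map
$y\mapsto(\beta_v(y)/\alpha_v(y))_{v\in D}$. Semialgebraic maps do not increase
dimension~\cite[Section~2.8]{BCR}, so this image has measure zero. The $m+1$
ratios involve disjoint pairs of weights, so almost every choice of the weights
into $D$ avoids the image. By Fubini's theorem, $B$ has measure zero. \qed
\end{proof}

\noindent From now on the weights are fixed as in Lemma~\ref{lem:ties}.

\subsection{Keeping the Parts Connected}

By Lemma~\ref{lem:path}, each vertex is joined to a source of its color. We must
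also join the sources of one color to each other. A \emph{seeding} consists of
continuous semialgebraic functions $h_i(v):Y\to[0,2]$ such that at every $y$:
\begin{enumerate}
\item[(a)] each vertex $v$ has $h_i(v)>0$ for at most one color $i$;
\item[(b)] each color $i$ has $h_i(v)=2$ for some vertex $v$;
\item[(c)] each set $S_i=\{v:h_i(v)\ge1\}$ is connected.
\end{enumerate}
Given a seeding, we let $\varepsilon=8^{-n}$ and flood with
\[
s_i(v)=\max\{0,\,h_i(v)-1\},\qquad g_i(v)=\min\{1,\,\varepsilon+h_i(v)\}.
\]

\begin{lemma}\label{lem:seed}
Suppose that $G$ is $(\dim Y+1)$-connected and the flooding comes from a seeding.
Then at every $y$ no vertex is dark, and every choice of one color from each list
partitions $V$ into $k$ nonempty connected parts.
\end{lemma}

\begin{proof}
We first show that every vertex of $S_i$ is pure of color $i$. If $v\in S_i$ then
$g_i(v)=1$, and by (a) we have $a_j(v)\le g_j(v)=\varepsilon$ for $j\ne i$. By (b)
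and (c), every vertex of $S_i$ lies on a path $v_1,v_2,\ldots$ inside $S_i$ with
$s_i(v_1)=1$. We have $x_i(v_1)\ge\frac14-\varepsilon\ge\frac18$. If
$x_i(v_t)\ge8^{-t}$ then, since $t+1\le n$,
\[
x_i(v_{t+1})\ge\tfrac14\,8^{-t}-8^{-n}\ge 8^{-(t+1)}.
\]
So $x_i$ is positive along the path, as claimed.

Now delete the tied vertices. By Lemma~\ref{lem:ties} the remaining graph is
connected, and it contains a pure vertex. All gains are positive, so a neighbor of
a pure vertex is not dark. Hence every remaining vertex is pure.

Finally, choose a color from each list. Part $i$ contains the connected set $S_i$,
which contains all positive sources of color $i$. By Lemma~\ref{lem:path}, every
vertex of part $i$ is joined to $S_i$ within part $i$. \qed
\end{proof}

\subsection{Finding the Bisection}

Let $U$ be a set of vertices that are not dark at any $y\in Y$. For $v\in U$ and
an integer $N\ge1$, define
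\[
\varphi^N_y(v,i)=\frac{a_i(v)^N}{a_1(v)^N+\cdots+a_k(v)^N}.
\]
This is a fractional coloring of $U$ that is continuous in $y$. The next lemma
turns exact fractional solutions into exact integral ones. We allow signs for use
in Section~\ref{sec:parts}.

\begin{lemma}\label{lem:round}
Let $T_1,\ldots,T_d\subseteq U$ be disjoint, let $p(v)\in\{-1,1\}$ for each vertex
$v$ in their union, and let $b_{ij}$ be integers. Suppose that for every $N$ there
is $y_N\in Y$ with
\[
\sum_{v\in T_j}p(v)\,\varphi^N_{y_N}(v,i)=b_{ij}\qquad\text{for all } i,j.
\]
Then there are $y\in Y$ and a choice of a color from $L_y(v)$ for each $v\in U$
such that, for all $i,j$, the sum of $p$ over the vertices of $T_j$ with color $i$
is $b_{ij}$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $y_N\to y$ and $\varphi^N_{y_N}\to\varphi$. Then
$\varphi$ is a fractional coloring that satisfies the same equations. If
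$i\notin L_y(v)$, then $a_i(v)/\max_ja_j(v)$ is bounded away from 1 near $y$, and
so $\varphi(v,i)=0$.

It remains to round $\varphi$ without enlarging its support. Form a bipartite
graph in which $v\in T_j$ is joined to the pair $(i,j)$ whenever
$0<\varphi(v,i)<1$. The constraint at each node has coefficients $\pm1$ and an
integer right-hand side, so no node has degree one. If there is an edge, there is
therefore a cycle. Alternately add and subtract $\tau$ from the quantities
$p(v)\varphi(v,i)$ around this cycle. All constraints are preserved. Increase
$\tau$ until some $\varphi(v,i)$ on the cycle reaches 0 or 1, and repeat until no
edge is left. Vertices outside the sets $T_j$ take any color from their lists.
\qed
\end{proof}

\paragraph{\bf A sphere of seedings.}
We now prove Theorem~\ref{thm:main}. Let $X\subseteq\R^V$ be a subspace of
dimension $d+1$ as in the definition of $\lambda$. Let $Y$ be its unit sphere, so
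$\dim Y=d$, and let $k=2$. Let $\Sigma\subseteq\{-1,0,1\}^V$ be the set of sign
vectors of the nonzero members of $X$. For $\sigma\in\Sigma$ and $y\in Y$, define
\[
\psi_\sigma(y)=\max\Big\{0,\ \min_{v:\,\sigma_v\ne0}\sigma_vy_v\Big\},
\qquad \psi(y)=\max_{\sigma\in\Sigma}\psi_\sigma(y).
\]
So $\psi_\sigma(y)>0$ exactly when $y$ has the sign $\sigma_v$ at every $v$ with
$\sigma_v\neq0$. Taking $\sigma$ to be the sign vector of $y$ shows that
$\psi(y)>0$. With the convention that an empty maximum is 0, set
\[
h_1(v;y)=\frac{2}{\psi(y)}\,\max_{\sigma\in\Sigma:\ \sigma_v=1}\psi_\sigma(y),
\qquad h_2(v;y)=h_1(v;-y).
\]
These functions are continuous and semialgebraic, and they form a seeding.
Property (a) holds because $h_1(v;y)>0$ implies $y_v>0$, while $h_2(v;y)>0$
implies $y_v<0$. Property (b) holds because every $\sigma\in\Sigma$, including the
one attaining $\psi$, has a positive entry. For (c), the set $S_1$ is the union of
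the positive supports of those $\sigma$ with $\psi_\sigma(y)\ge\psi(y)/2$. For
each such $\sigma$, pick a vector of $X$ with sign vector $\sigma$. These vectors
all agree in sign with $y$ wherever they are nonzero, so there is no cancellation
in their sum. Hence $S_1$ is the positive support of a nonzero vector of $X$, and
it is connected. The same argument at $-y$ applies to $S_2$.

\paragraph{\bf The intermediate value.}
By Lemma~\ref{lem:seed} no vertex is dark, so we can take $U=V$. Replacing $y$ by
$-y$ exchanges $h_1$ and $h_2$. The weights do not depend on the color and the
solution is unique, so it also exchanges $a_1$ and $a_2$. For each $N$, the
continuous map
\[
y\ \longmapsto\ \Big(\sum_{v\in T_j}\big(\varphi^N_y(v,1)-\varphi^N_y(v,2)\big)
\Big)_{j=1,\ldots,d}
\]
from the $d$-sphere $Y$ to $\R^d$ is therefore odd. By the Borsuk--Ulam theorem it
has a zero $y_N$. Lemma~\ref{lem:round}, with $p\equiv1$ and $b_{ij}=|T_j|/2$,
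gives a point $y$ and a choice from its lists that halves every type. By
Lemma~\ref{lem:seed} both parts are connected. This proves
Theorem~\ref{thm:main}.

\section{Bisections from Connectivity Alone}\label{sec:conn}

In this section we remove the assumption on minors, first for three types and
then for any number.

\subsection{Three Types}

\begin{theorem}\label{thm:three}
Every 4-connected nonplanar graph has a bisection for any three types. Moreover,
$f(3)=6$.
\end{theorem}

\begin{proof}
By Wagner's theorem~\cite{Wagner}, every 4-connected nonplanar graph has a $K_5$
minor, so Theorem~\ref{thm:main} applies. A planar graph has a vertex of degree at
most five, so 6-connected graphs are nonplanar and $f(3)\le6$.

Counterexamples for three types go back to~\cite{IIN}, and we claim no novelty for
the lower bound. For completeness we give a 5-connected one. Take cycles
$A=(a_0,\ldots,a_5)$, $B=(b_0,\ldots,b_{11})$ and $C=(c_0,\ldots,c_{11})$, with
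cyclic indices, and one more vertex $z$. Join $a_i$ to $b_{2i-1},b_{2i},b_{2i+1}$,
join $b_j$ to $c_j,c_{j+1}$, and join $z$ to all of $C$. This graph has a plane
drawing in which $A$ bounds the outer face. Let the types be $\{a_0,a_1\}$,
$\{a_2,a_3\}$ and $\{a_4,a_5\}$. In a bisection, the color changes at least three
times around $A$, and hence at least four times. So four vertices of $A$ have
colors $1,2,1,2$ in cyclic order. The paths that join the equally colored pairs
within their parts would have to cross, a contradiction.

To check 5-connectivity, delete a set $S$ of at most four vertices. Suppose first
that $z\in S$. The set $B\cup C$ induces the square of a 24-cycle, which is
4-connected and so stays connected. A surviving $a_i$ is adjacent to it, unless
$S=\{z,b_{2i-1},b_{2i},b_{2i+1}\}$. In that case $a_i$ reaches it through
$a_{i+1}$.

Suppose next that $z\notin S$ and some component $K$ avoids $z$. Then
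$K\subseteq A\cup B$. Every nonempty subset of $A$ has at least five neighbors
outside itself, so $j=|K\cap B|\ge1$. These $j$ vertices have at least
$\min\{j+1,12\}$ neighbors in $C$, all in $S$, so $j\le3$. They also have at least
two neighbors in $B\cap S$. Hence $j=1$ and $S$ misses $A$. But then $K$ contains
all of $A$ and the ten surviving vertices of $B$, contradicting $j=1$. \qed
\end{proof}

\noindent This example has a $K_4$ minor, so for $d=3$ the size of the minor in
Theorem~\ref{thm:main} cannot be reduced.

\subsection{A Linear Bound}

A $K_{d+2}$ minor is only guaranteed by connectivity of order
$d\sqrt{\log d}$~\cite{Kostochka,Thomason}. We avoid the extra factor by bounding
$\lambda$ directly.

\begin{theorem}\label{thm:linear}
Let $r>d+1$ be an integer with $(r-d-1)^2>2r\ln(12r)$. Then every graph of minimum
degree at least $24r$ has $\lambda\ge d+1$. Consequently,
$f(d)\le24d+O(\sqrt{d\log d})$.
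\end{theorem}

\noindent We use a standard lemma on dense minors, which goes back to
Mader~\cite{Mader} and Thomason~\cite{Thomason}. We include the argument to fix
the constants.

\begin{lemma}\label{lem:dense}
A graph of minimum degree at least $24r$ has a nonempty minor $H$ with at most
$12r$ vertices and minimum degree at least $7r$.
\end{lemma}

\begin{proof}
Take a minimal nonempty minor with $|E|\ge12r|V|$. By minimality, equality holds
and there is no isolated vertex. Also every edge lies in at least $12r$ triangles,
since otherwise we could contract it. Some vertex has degree at most $24r$. Its
neighborhood induces a graph $G'$ with $n'\le24r$ vertices and minimum degree at
least $12r$. Thus $n'>7r$, and $G'$ has at least $6rn'\ge7rn'-24r^2$ edges.

Now take a minimal minor of $G'$ with $|V|\ge7r$ and $|E|\ge7r|V|-24r^2$. It has
$|V|>7r$, because $\binom{7r}{2}<25r^2$. As before, the edge bound holds with
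equality, there is no isolated vertex, and every edge lies in at least $7r$
triangles. Some vertex has degree at most $14r-48r^2/|V|\le12r$, and its
neighborhood is the required $H$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:linear}]
Let $m=d+1$ and let $H$ be as in Lemma~\ref{lem:dense}. Any two vertices of $H$
have at least $2r$ common neighbors. Assign to each vertex $v$ of $H$ an
independent standard Gaussian vector $z_v\in\R^m$. By Wendel's
theorem~\cite{Wendel}, $2r$ such vectors lie in a common half-space bounded by a
hyperplane through the origin with probability
\[
2^{-(2r-1)}\sum_{j=0}^{m-1}\binom{2r-1}{j}\ \le\ e^{-(r-m)^2/r}\ <\ (12r)^{-2},
\]
where the first inequality is Hoeffding's bound. There are fewer than $(12r)^2$
pairs of vertices. So for some choice of the vectors, every pair of vertices has,
for every nonzero $\xi\in\R^m$, a common neighbor $v$ with
$\langle\xi,z_v\rangle>0$. The vector $(\langle\xi,z_v\rangle)_v$ then has a
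nonempty and connected positive support. In particular it is nonzero, so these
vectors span a space of dimension $m$. Hence $H$, and with it the original graph,
has $\lambda\ge m$.

The condition on $r$ holds for some $r=d+O(\sqrt{d\log d})$. A $24r$-connected
graph has minimum degree at least $24r$ and is $(d+1)$-connected, so
Theorem~\ref{thm:main} applies to it. \qed
\end{proof}

\section{Partitions into More Than Two Parts}\label{sec:parts}

In this section we apply the flooding rule with $k$ colors. The first theorem
balances one signed weight, and the second balances $d$ types. We write
$p(S)=\sum_{v\in S}p(v)$.

\begin{theorem}\label{thm:signed}
Let $G$ be $k$-connected, let $p:V\to\{-1,0,1\}$, and let $r_1,\ldots,r_k$ be
distinct vertices. Let $b_1,\ldots,b_k$ be integers with sum $p(V)$ such that the
numbers $b_i-p(r_i)$ are all nonnegative or all nonpositive. Then $V$ has a
partition into connected sets $V_1,\ldots,V_k$ with $r_i\in V_i$ and $p(V_i)=b_i$.
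\end{theorem}

\noindent For $p\equiv1$ this is the Gy\H{o}ri--Lov\'asz theorem, so connectivity
$k$ cannot be reduced. If $p(V)=0$ and the $r_i$ all have the same sign, we may
take every $b_i=0$. This is the statement that Soltan \emph{et al.}~\cite{SYZ}
proved for $k\le3$ and asked about for larger $k$.

\begin{proof}
Negating $p$ and the $b_i$ if necessary, assume that $b'_i=b_i-p(r_i)\ge0$ for all
$i$. Let $Y=\{y\in\R^k_{\ge0}:\sum_iy_i=1\}$. Set $s_i(r_i)=y_i$, and let all
other sources be 0. Set $g_j(r_i)=0$ for $j\ne i$, and let all other gains be 1.
Choose weights that satisfy Lemma~\ref{lem:ties} on each of the finitely many
faces of $Y$. Let $U=V\setminus\{r_1,\ldots,r_k\}$.

Fix $y$ and let $I=\{i:y_i>0\}$. For $i\in I$, the vertex $r_i$ is pure of color
$i$. For $i\notin I$, Lemma~\ref{lem:path} shows that no vertex is pure of color
$i$. Hence $a_i$ vanishes everywhere and $r_i$ is dark. The point $y$ lies in a
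face of dimension $|I|-1$, so at most $|I|-1$ vertices are tied. Delete them,
together with the $k-|I|$ vertices $r_i$ with $i\notin I$. The remaining graph is
connected and contains a pure vertex. A vertex of $U$ with a pure neighbor is not
dark, so every remaining vertex is pure. Thus no vertex of $U$ is dark at any $y$.

Fix $N$ and let $F_i(y)=\sum_{v\in U}p(v)\varphi^N_y(v,i)$. Since $F_i(y)=0$ for
$i\notin I$,
\[
\sum_{i\in I}F_i(y)=p(U)=\sum_{i=1}^kb'_i\ \ge\ \sum_{i\in I}b'_i .
\]
So every $y$ lies in the closed set $C_i=\{F_i\ge b'_i\}$ for some $i$ with
$y_i>0$. By the Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM}, closed sets
with this property have a common point $y_N$. As $\sum_iF_i=\sum_ib'_i$, we get
$F_i(y_N)=b'_i$ for all $i$.

Apply Lemma~\ref{lem:round} to the single set $\{v\in U:p(v)\ne0\}$, and give
$r_i$ the color $i$. Part $i$ has weight $b_i$. It is connected by
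Lemma~\ref{lem:path}, since $r_i$ is the only source of color $i$. \qed
\end{proof}

\begin{theorem}\label{thm:many}
Let $k$ be a prime power, and let $G$ be a $(d(k-1)+1)$-connected graph with a
$K_t$ minor, where $t=(d+1)(k-1)+1$. For any disjoint vertex sets
$T_1,\ldots,T_d$ whose sizes are divisible by $k$, the graph has a partition into
$k$ connected parts that each contain exactly $|T_j|/k$ vertices of every $T_j$.
\end{theorem}

\begin{proof}
Identify the colors with an elementary abelian group $\Gamma$ of order $k$, acting
on itself by translation. Let $W\subseteq\R^\Gamma$ be the space of vectors with
coordinate sum zero. Let $Z$ be the set of nonnegative $k\times t$ matrices with
total sum 1 and at most one positive entry in each column. This is the $t$-fold
join of $\Gamma$, and $\Gamma$ acts on it by permuting rows. We use the theorem of
\"Ozaydin~\cite{Ozaydin} and Volovikov~\cite{Volovikov} that, for
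$t=(d+1)(k-1)+1$, every continuous $\Gamma$-equivariant map $Z\to W^{d+1}$ has a
zero.

Let $Y\subseteq Z$ consist of the matrices whose row sums all equal $1/k$. It is
a polyhedron of dimension $t-k=d(k-1)$. Let $B_1,\ldots,B_t$ be the branch sets of
the minor. Set $h_i(v)=\min\{2,\,2kt\,y_{i\ell}\}$ for $v\in B_\ell$, and
$h_i(v)=0$ outside the branch sets. Property (a) follows from the condition on
columns. Property (b) holds because each row has an entry of at least $1/(kt)$.
Property (c) holds because any nonempty union of branch sets is connected. So this
is a seeding, and Lemma~\ref{lem:seed} applies.

Fix $N$. By uniqueness in Lemma~\ref{lem:fixed}, the map $Y\to W^d$ with
coordinates $\sum_{v\in T_j}\varphi^N_y(v,i)-|T_j|/k$ is equivariant. Extend it to
$Z$ by Tietze's theorem, and average the extension over $\Gamma$ to make it
equivariant. Append the vector of row sums minus $1/k$. The resulting map
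$Z\to W^{d+1}$ has a zero $y_N$, and the appended coordinates force $y_N\in Y$.
Lemmas~\ref{lem:round} and~\ref{lem:seed} finish the proof. \qed
\end{proof}

\section{Conclusions and Open Problems}

We proved the conjecture of Nagamochi \emph{et al.} for all graphs with a
$K_{d+2}$ minor, and up to a constant factor for all graphs. We also determined
that $f(3)=6$ and settled the signed Gy\H{o}ri--Lov\'asz problem.

We did not determine the order of growth of $f$. Since $f(4)\ge f(3)=6$, the
original conjecture also fails for $d=4$, but we do not know whether it holds for
any $d\ge5$. A logarithmic lower bound follows from a construction familiar from
connected dominating sets~\cite{CGK}. For $c\ge2$, take a clique on $2c-1$
vertices. For each of its $c$-subsets, add a type consisting of two vertices
adjacent to exactly that subset. This graph is $c$-connected. In any bisection
some $c$-subset is monochromatic, which cuts one vertex of its type off from the
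rest of its part. Hence $f(d)=\Omega(\log d)$.

Three problems remain: (1) To close the gap between $\Omega(\log d)$ and $O(d)$.
(2) To decide whether Theorem~\ref{thm:many} holds when $k$ is not a prime power.
(3) To find these partitions efficiently, as our proofs give only their existence.

\end{document}
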